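\documentclass[nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{The quantized $B=1$ and $B=2$ Skyrmions at arbitrary pion mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fortier and Marleau found numerically that deformable spinning Skyrmions cannot reproduce both the nucleon and the deuteron mass for $m_\pi=138$, 345 or 500 MeV, and suggested a heavier pion or additional terms as remedies. We treat the problem analytically, without a symmetry ansatz. We first show that the deuteron energy has no minimizer and that its infimum is exactly the static $B=2$ energy: deformation removes all of the rotational energy, where a reduction by a factor of 4 had been reported. We then prove a mass inequality which excludes a common fit for every $m_\pi\geq138$ MeV, every $e$ and every $F_\pi\geq33\,(138\text{ MeV}/m_\pi)^{1/4}$ MeV, even if a non-negative potential is added. For all parameter values, and with a sextic term allowed as well, a fit requires a nucleon field of mass radius above 3.2 fm and cannot also reproduce the delta. Some restriction of this kind is necessary, since we prove that one additional potential permits an exact fit for each $m_\pi\geq138$ MeV.
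\end{abstract}

\maketitle

\section{\label{sec:Intro}Introduction}

In the Skyrme model \cite{Skyrme}, a nucleus of baryon number $B$ is a soliton of the pion field with topological degree $B$. Spin and isospin come from quantizing its orientation in space and in isospace. The parameters $F_\pi$ and $e$ were first fixed from the nucleon and delta masses \cite{ANW,AN}. With these values the toroidal $B=2$ Skyrmion gives a deuteron which is too small and too strongly bound \cite{BC}.

These calculations treat the soliton as a rigid body. One can instead let it deform, by minimizing the sum of its static and rotational energies \cite{BKS,HM}. Fortier and Marleau \cite{FM} did so for the nucleon and the deuteron, using axially symmetric fields on a finite grid. They found that the rotational energy of the deuteron drops by a factor of about 4, and that no pair $(F_\pi,e)$ in their scan fits both masses for $m_\pi=138$, 345 or 500 MeV. They expected the second conclusion to survive without axial symmetry, and proposed that a larger $m_\pi$ or new terms are needed.

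Later work has clarified parts of this picture. Deformations due to isospin have been computed in three dimensions \cite{BHK}, and the frequencies at which isospinning solitons become unstable are understood \cite{BKS,HJSS}. A sextic term or a modified potential can make the classical binding energy small \cite{ASW10,Harland,GHS}. It is also known that the spin energy of the nucleon then remains an obstacle. Adam, S\'anchez-Guill\'en and Wereszczy\'nski \cite{ASW16} related the moment of inertia of the hedgehog to its mass and radius, and compared the resulting spin energy with the binding of $^4$He. Gudnason and Halcrow \cite{GH} made a similar comparison using the nucleon--delta splitting. These two arguments are the closest precedents for ours. Both assume a rigid hedgehog nucleon, and the comparison with $^4$He relies on that nucleus having no rotational energy. They do not settle the case of a deformable spinning deuteron.

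In this work we study the variational problem of Ref.~\cite{FM} for arbitrary fields and arbitrary pion mass, with an optional potential and sextic term. We determine its dependence on spin exactly. We then bound the isospin inertia of any field by its static energy. Together these give an explicit lower bound, Eq.~(\ref{eq:main}), on the binding energy of the deuteron. We use no simulation, and we do not assume that energy minimizers exist or that the lightest $B=1$ field is spherical.

Section \ref{sec:Skyrme} describes the model and collects the bounds we need on the static energy. Section \ref{sec:Quantization} sets up the quantization and eliminates the spin from the minimization. The mass inequalities, their consequences and their limits are given in the last section.

\section{\label{sec:Skyrme}The Skyrme model}

We write the $SU(2)$ field $\sigma+i\bm\tau\cdot\bm\pi$ as a unit four-vector $\phi=(\sigma,\bm\pi)$ and set $\hbar=c=1$. The Lagrangian density is $\mathcal L=Q(\dot\phi)-\mathcal E$, with
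\begin{align}
\mathcal E&=c_2D_1+c_4D_2+c_6D_3+c_0(1-\sigma)+\mathcal V(\sigma),\label{eq:E}\\
Q(v)&=c_2|v|^2+c_4\sum_i|v\wedge\partial_i\phi|^2+c_6\sum_{i<j}|v\wedge\partial_i\phi\wedge\partial_j\phi|^2.\label{eq:Q}
\end{align}
Here
\begin{equation*}
D_1=\sum_i|\partial_i\phi|^2,\qquad D_2=\sum_{i<j}|\partial_i\phi\wedge\partial_j\phi|^2,\qquad D_3=|\partial_1\phi\wedge\partial_2\phi\wedge\partial_3\phi|^2,
\end{equation*}
and
\begin{equation}
c_2=\frac{F_\pi^2}{8},\qquad c_4=\frac1{2e^2},\qquad c_0=2m_\pi^2c_2 .
\end{equation}
The standard model, used in Ref.~\cite{FM}, has $c_6=0$ and $\mathcal V=0$. We allow any $c_6\geq0$ and any continuous $\mathcal V\geq0$ with $\mathcal V(1)=0$ which is non-increasing near $\sigma=1$. The last condition is automatic for a polynomial.

By a field we mean a locally Lipschitz map $\phi:\mathbb R^3\to S^3$ which tends to the vacuum $(1,\bm0)$ at infinity, and whose static energy $E[\phi]=\int\mathcal E\,d^3x$ and moments of inertia (defined below) are finite. We denote by $E_B$ the infimum of $E$ over fields of degree $B$.

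We shall use Harland's bound \cite{Harland} (see also \cite{AW}). For $\alpha\geq0$ and a continuous function $w\geq0$ on $S^3$,
\begin{equation}
\int\left[\alpha D_2+w(\phi)\right]d^3x\geq4|B|\,\alpha^{3/4}\int_{S^3}w^{1/4}.\label{eq:Harland}
\end{equation}

We also need to remove the tail of a field at small cost. Let $\chi_L(\mathbf x)=\chi(|\mathbf x|/L)$, where $0\leq\chi\leq1$ is smooth and equals 1 on $[0,1]$ and 0 on $[2,\infty)$. For large $L$ we have $\sigma>0$ and $|\bm\pi|\leq1/2$ on $|\mathbf x|\geq L$. Define $\phi_L$ by replacing $\bm\pi$ with $\chi_L\bm\pi$ there, keeping $\sigma>0$. The degree is unchanged. Since $\sigma$ does not decrease, the potential energy does not increase.

On this part of $S^3$ the metric is uniformly equivalent to the flat metric in $\bm\pi$. The derivative of $\chi_L\bm\pi$ differs from $\chi_L\nabla\bm\pi$ by a matrix of rank one. Hence, with $D_0=1$,
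\begin{equation*}
D_k[\phi_L]\leq\text{const}\,\left(D_k[\phi]+|\bm\pi|^2|\nabla\chi_L|^2D_{k-1}[\phi]\right),\qquad k=1,2,3.
\end{equation*}
For each term present in (\ref{eq:E}), the integral of the right side over $|\mathbf x|\geq L$ tends to zero. For $k=1$ this uses Hardy's inequality, $\int|\bm\pi|^2/|\mathbf x|^2\leq4\int|\nabla\bm\pi|^2$. Thus $E[\phi_L]\to E[\phi]$. Placing two truncated $B=1$ fields side by side gives
\begin{equation}
E_2\leq2E_1.\label{eq:sub}
\end{equation}

Finally, in the standard model we need an upper bound on $E_1$. Take the hedgehog $\phi=(\cos f,\hat{\mathbf x}\sin f)$ with $f=\pi(1-r/\ell)$ for $r\leq\ell$ and $f=0$ beyond. Its energy is
\begin{equation*}
4\pi\int\left[c_2(r^2f'^2+2\sin^2f)+c_4\sin^2f\Big(2f'^2+\frac{\sin^2f}{r^2}\Big)+c_0r^2(1-\cos f)\right]dr
=4\pi\left(c_2A_2\ell+\frac{c_4A_4}{\ell}+c_0A_0\ell^3\right),
\end{equation*}
where
\begin{equation*}
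A_2=\frac{\pi^2}3+1\simeq4.2899,\qquad A_4=\pi^2+\pi\,\mathrm{Si}(2\pi)-\frac\pi2\mathrm{Si}(4\pi)\simeq11.9810,\qquad A_0=\frac13-\frac2{\pi^2}\simeq0.13069 .
\end{equation*}
The choice $\ell^4=c_4A_4/(3c_0A_0)$ gives, for $m_\pi>0$,
\begin{equation}
E_1\leq S\left(35.9+18.9\,\frac{eF_\pi}{m_\pi}\right),\qquad S\equiv\left(\frac{m_\pi F_\pi}{e^3}\right)^{1/2}.\label{eq:trial}
\end{equation}

\section{\label{sec:Quantization}Quantization}

Let a field isorotate and rotate with angular velocities $\mathbf a$ and $\mathbf b$. Its velocity and kinetic energy are
\begin{equation}
v=(0,\mathbf a\times\bm\pi)-(\mathbf b\times\mathbf x)\cdot\nabla\phi,\qquad
T=\int Q(v)\,d^3x=\frac12a_iU_{ij}a_j-a_iW_{ij}b_j+\frac12b_iV_{ij}b_j.\label{eq:T}
\end{equation}
We call $\Lambda$ the non-negative $6\times6$ matrix with diagonal blocks $U$, $V$ and off-diagonal blocks $-W$, $-W^T$. For $B\neq0$ both $U$ and $V$ are positive definite, because a null vector of either would make the Jacobian of $\phi$ vanish almost everywhere.

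The body-fixed isospin and spin $P=(\mathbf K,\mathbf L)$ act on $\mathbb C^{2I+1}\otimes\mathbb C^{2J+1}$, and the Hamiltonian is $H=\frac12P\cdot\Lambda^{-1}P$. The allowed states obey the Finkelstein--Rubinstein constraints \cite{FR,BC}. These always require $2I\equiv2J\equiv B\pmod 2$, and they require nothing more if the field has no symmetry. A null vector of $\Lambda$ is a continuous symmetry. Its generator annihilates the allowed states, and $\Lambda$ is inverted on the orthogonal complement of such vectors.

Let $M_{IJ}[\phi]$ be $E[\phi]$ plus the least value of $\langle H\rangle$ over allowed normalized states, or $+\infty$ if there is none. The mass of a deformable Skyrmion is
\begin{equation}
M(B,I,J)=\inf_{\deg\phi=B}M_{IJ}[\phi].\label{eq:def}
\end{equation}
We write $M_N=M(1,\frac12,\frac12)$, $M_\Delta=M(1,\frac32,\frac32)$ and $M_D=M(2,0,1)$.

For the axial fields
\begin{equation}
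\sigma=\psi_3(\rho,z),\qquad\pi_1+i\pi_2=\psi_1(\rho,z)e^{in\theta},\qquad\pi_3=\psi_2(\rho,z),\label{eq:axial}
\end{equation}
with $n=B$, the nucleon and deuteron levels are \cite{HM,BC}
\begin{equation}
E+\frac14\,\frac{U_{11}+V_{11}-2W_{11}}{U_{11}V_{11}-W_{11}^2}+\frac1{8U_{33}}
\qquad\text{and}\qquad E+\frac1{V_{11}}.\label{eq:FM}
\end{equation}
These are the functionals minimized in Ref.~\cite{FM}. Equation (\ref{eq:def}) is the same problem without the ansatz.

We first bound $H$ from below. For an allowed state $\Psi$,
\begin{equation*}
\langle H\rangle=\max_{\xi_1,\dots,\xi_6}\Big[\mathrm{Re}\sum_\alpha\langle\xi_\alpha|P_\alpha\Psi\rangle-\frac12\sum_{\alpha,\beta}\Lambda_{\alpha\beta}\langle\xi_\alpha|\xi_\beta\rangle\Big],
\end{equation*}
where the $\xi_\alpha$ range over $\mathbb C^{2I+1}\otimes\mathbb C^{2J+1}$. This follows by diagonalizing $\Lambda$ and completing the squares. Setting the last three or the first three $\xi_\alpha$ to zero gives
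\begin{equation}
\langle H\rangle\geq\frac12\langle\mathbf K\cdot U^{-1}\mathbf K\rangle,\qquad
\langle H\rangle\geq\frac12\langle\mathbf L\cdot V^{-1}\mathbf L\rangle.\label{eq:lower}
\end{equation}
Let $\epsilon_I[\phi]$ be the lowest eigenvalue of $\frac12\mathbf K\cdot U^{-1}\mathbf K$ at isospin $I$. Then $M_{IJ}\geq E+\epsilon_I$.

We now show that this inequality becomes an equality on taking infima. Start from any field of degree $B\neq0$. Its truncation satisfies $U[\phi_L]\geq U[\phi]-o(1)$, since $Q\geq0$ and the two fields agree on $|\mathbf x|\leq L$. Truncation therefore raises $E+\epsilon_I$ by at most $o(1)$, and we may assume that $\phi$ is the vacuum outside a ball.

Fix a smooth radial function $g$ which is positive in an open ball and zero outside it. A \emph{packet} of small amplitude $\eta$ centred at $\mathbf y$ is the configuration
\begin{equation}
\sigma=\cos\big(\eta g(\mathbf x-\mathbf y)\big),\qquad\pi_1=\pi_2=0,\qquad\pi_3=\sin\big(\eta g(\mathbf x-\mathbf y)\big).\label{eq:packet}
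\end{equation}
It carries no baryon number. Its energy is independent of $\mathbf y$ and tends to zero with $\eta$. The two parts of its velocity in (\ref{eq:T}) are orthogonal, and $(\mathbf b\times\mathbf x)\cdot\nabla g=(\mathbf b\times\mathbf y)\cdot\nabla g$ because $g$ is radial. Keeping only the first term of $Q$, we find
\begin{equation}
T_{\rm packet}\geq c_2G\eta^2|\mathbf b\times\mathbf y|^2,\qquad G=\frac13\int|\nabla g|^2d^3x.\label{eq:Tpacket}
\end{equation}

Add three packets to $\phi$, centred at $d\,(1,0,0)$, $d\,(0,2,0)$ and $d\,(-1,-2,0)$, with $d$ large. The new field has no symmetry. Indeed, the centres lie at different distances from the origin, so the rotation in any symmetry fixes each of them and is the identity. The isorotation is then also the identity, since a field of nonzero degree covers $S^3$. All states with $2I\equiv2J\equiv B\pmod 2$ are thus allowed.

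The supports are disjoint, so energies and inertia matrices add. Since $\sum|\mathbf b\times\mathbf y|^2\geq d^2|\mathbf b|^2$, the new inertia matrix is at least
\begin{equation*}
\Lambda_d=\begin{pmatrix}U&-W\\-W^T&V+2c_2G\eta^2d^2\,\mathbf 1\end{pmatrix},
\end{equation*}
where $U,V,W$ are those of $\phi$. This matrix is positive definite, and the new Hamiltonian is at most $\frac12P\cdot\Lambda_d^{-1}P$. As $d\to\infty$ at fixed $\eta$, $\Lambda_d^{-1}$ tends to $\mathrm{diag}(U^{-1},0)$. Letting $\eta\to0$ afterwards gives $M(B,I,J)\leq E[\phi]+\epsilon_I[\phi]$.

We have proved that, for $B\neq0$ and $2I\equiv2J\equiv B\pmod 2$,
\begin{equation}
M(B,I,J)=\inf_{\deg\phi=B}\big(E[\phi]+\epsilon_I[\phi]\big).\label{eq:relax}
\end{equation}
The mass does not depend on $J$. Now $\epsilon_0=0$, while $K_iK_j+K_jK_i=\delta_{ij}/2$ at $I=1/2$. Therefore
\begin{equation}
M_D=E_2\leq2E_1,\qquad M_N=\inf_{\deg\phi=1}\mu[\phi],\qquad\mu\equiv E+\frac18\mathrm{Tr}\,U^{-1}.\label{eq:masses}
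\end{equation}
No field attains $M_D$, because the second bound in (\ref{eq:lower}) is strictly positive for $J=1$.

The effect does not come from a poor choice of rotation centre. The three packet centres sum to zero, so a common translation velocity $\mathbf u$ only increases their contribution: $\sum|\mathbf u+\mathbf b\times\mathbf y|^2=3|\mathbf u|^2+\sum|\mathbf b\times\mathbf y|^2$.

Nor does it require breaking axial symmetry. Truncation preserves the form (\ref{eq:axial}), and so do two packets of amplitudes $\pm\eta$ centred at $(0,0,\pm d)$. These give $V_{11}\geq4c_2G\eta^2d^2$. Taking the same limits,
\begin{equation}
\inf_{\rm axial}\left(E+\frac1{V_{11}}\right)=\inf_{\rm axial}E\qquad(n=B=2),\label{eq:axialrelax}
\end{equation}
and the infimum on the left is again not attained.

\section{Results and discussion}

Equation (\ref{eq:axialrelax}) fixes the exact effect of deformation on the deuteron. For $F_\pi=108$ MeV and $e=4.84$, Ref.~\cite{FM} reports a static minimum of 1655 MeV and a deformed deuteron of 1679 MeV, whose rotational energy has fallen from 60.6 to 13.3 MeV. In infinite space the infimum of that functional is the static minimum itself, and the rotational energy tends to zero along every minimizing sequence. The factor of 4 is therefore not a property of the continuum minimization.

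A finite grid may account for the reported value. In the standard model, packets at distance $d$ cost $O(\eta^2)$ and leave a rotational energy $O(\eta^{-2}d^{-2})$. The sum of these two estimates is smallest when they are equal, and is then $O(1/d)$. The numbers above show a similar sharing, about 11 MeV against 13 MeV. This is only an indication, as we have not examined the numerical fields. Finite-box artefacts are known for isorotation above the critical frequency \cite{BKS,BHK}. For the spatial rotation considered here there is no such threshold, however heavy the pion.

We turn to the fit. By (\ref{eq:masses}), every $B=1$ field has $2E[\phi]\geq M_D$. Since $\mathrm{Tr}\,U\;\mathrm{Tr}\,U^{-1}\geq9$,
\begin{equation}
2\mu[\phi]-M_D\geq\frac14\mathrm{Tr}\,U^{-1}\geq\frac9{4\,\mathrm{Tr}\,U}.\label{eq:bind}
\end{equation}
A weakly bound deuteron thus needs a nucleon with a very large isospin inertia. Unlike $V$, this inertia cannot be increased for free.

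To see this, let $t_i=(0,\mathbf e_i\times\bm\pi)$, so that $\mathrm{Tr}\,U=2\int\sum_iQ(t_i)\,d^3x$. Let $n_1,n_2$ be orthonormal tangent vectors to the two-sphere of constant $\sigma$. Then $\sum_it_i\otimes t_i=|\bm\pi|^2(n_1\otimes n_1+n_2\otimes n_2)$, and
\begin{equation*}
\sum_iQ(t_i)=|\bm\pi|^2\left[Q(n_1)+Q(n_2)\right]\leq|\bm\pi|^2\left(2c_2+2c_4D_1+c_6D_2\right).
\end{equation*}
For the last term we used $|n_1\wedge\beta|^2+|n_2\wedge\beta|^2\leq|\beta|^2$, valid for a bivector $\beta$ in three dimensions. As $|\bm\pi|^2\leq1$ and $|\bm\pi|^2\leq2(1-\sigma)$,
\begin{equation}
\mathrm{Tr}\,U\leq\int\left[8c_2(1-\sigma)+4c_4D_1+2c_6D_2\right]d^3x.\label{eq:trU}
\end{equation}

Now choose a frequency $\omega$ with
\begin{equation}
0<\omega\leq m_\pi,\qquad\omega\leq\frac{eF_\pi}2,\qquad e^2c_6\,\omega^2\leq1.\label{eq:omega}
\end{equation}
The first two limits are the analogues of the two critical frequencies of Ref.~\cite{HJSS}. From (\ref{eq:E}) and (\ref{eq:trU}),
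\begin{equation*}
E-\frac{\omega^2}4\mathrm{Tr}\,U\geq\int\Big[(c_2-\omega^2c_4)D_1+\Big(c_4-\frac{\omega^2c_6}2\Big)D_2+2c_2(m_\pi^2-\omega^2)(1-\sigma)\Big]d^3x .
\end{equation*}
All three coefficients are non-negative. We drop the first term and apply (\ref{eq:Harland}) to the other two. For $B=1$ this gives $E-\frac14\omega^2\,\mathrm{Tr}\,U\geq E_\omega$, where
\begin{equation}
E_\omega=C\left(\frac{F_\pi}{e^3}\right)^{1/2}(1-e^2c_6\omega^2)^{3/4}(m_\pi^2-\omega^2)^{1/4},\qquad
C=32\pi\,\frac{\Gamma(7/4)\Gamma(3/2)}{\Gamma(13/4)}\simeq32.12 .\label{eq:Eomega}
\end{equation}
Hence $0<\mathrm{Tr}\,U\leq4(\mu-E_\omega)/\omega^2$. We insert this in (\ref{eq:bind}) and let $\mu[\phi]$ tend to its infimum. The result is our main inequality: for all parameters and every $\omega$ satisfying (\ref{eq:omega}),
\begin{equation}
\boxed{\;(2M_N-M_D)\,(M_N-E_\omega)\geq\frac9{16}\,\omega^2\;}\label{eq:main}
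\end{equation}
with both factors positive. The left side increases with $M_N$. The inequality therefore also holds if the nucleon is computed as a rigid hedgehog, with an axial ansatz, or in a box with vacuum boundary values.

The measured values are $M_N=938.92$ MeV (the proton--neutron average) and $M_D=1875.61$ MeV. For the parameter bounds we express energies in MeV and use only $M_N\leq939$, $M_D/2\geq937.8$ and $2M_N-M_D\leq2.25$. By (\ref{eq:main}), a fit requires
\begin{equation}
E_\omega+\frac{\omega^2}4\leq939.\label{eq:fit}
\end{equation}

Let $c_6=0$ and $m_\pi\geq138$, with $\mathcal V$ arbitrary. Put $X=eF_\pi$ and $\omega=\min(m_\pi,X/2)$. Equation (\ref{eq:fit}) gives $\omega<61.3$, so $\omega=X/2$ and $X<123$. It follows that $(m_\pi^2-\omega^2)^{1/4}>0.946\sqrt{m_\pi}$. Since $F_\pi/e^3=F_\pi^4/X^3$, Eq.~(\ref{eq:fit}) now implies
\begin{equation*}
32.1\times0.946\,\sqrt{m_\pi}\,F_\pi^2\leq X^{3/2}\left(939-\frac{X^2}{16}\right)<3.86\times10^5,
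\end{equation*}
the maximum being at $X^2/16=\frac37\times939$. A common fit is therefore impossible unless
\begin{equation}
F_\pi<33\text{ MeV}\times\left(\frac{138\text{ MeV}}{m_\pi}\right)^{1/4}.\label{eq:Fbound}
\end{equation}
This holds for every $e$ and every added potential, and it becomes stronger as the pion becomes heavier. It excludes the experimental value $F_\pi=186$ MeV and the calibrations $F_\pi=108$, 90.5 and 75.2 MeV of Refs.~\cite{AN,BKS,MW}. It also excludes the values $F_\pi=29.1$ MeV, $m_\pi=303$ MeV of the lightly bound model \cite{GHS}.

In the standard model we can bound $e$ as well. Put $y=X/m_\pi$. Equations (\ref{eq:trial}) and (\ref{eq:masses}) give $937.8\leq S(35.9+18.9y)$, while $E_\omega\geq32.1\,S(1-y^2/4)^{1/4}$. Then (\ref{eq:fit}) becomes
\begin{equation*}
X^2\leq16\,[939-937.8\,h(y)],\qquad h(y)=\frac{32.1\,(1-y^2/4)^{1/4}}{35.9+18.9\,y}.
\end{equation*}
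The function $h$ is decreasing and $y\leq X/138$. From $X<123$ we get $h>0.575$, hence $X<80$. This gives $h>0.67$ and $X<71$, and then $h>0.69$ and $X<69$. Since $e^2=\sqrt{m_\pi X}/S$, a fit requires
\begin{equation}
eF_\pi<69,\qquad e^2<\sqrt{m_\pi}\left(0.318+\frac{11.6}{m_\pi}\right).\label{eq:ebound}
\end{equation}
Some values are listed in Table \ref{tab:bounds}. The radii computed in Ref.~\cite{FM} favour $e\simeq3.5$. A fit at $e=3.5$ would need $m_\pi>1400$ MeV together with $F_\pi<19$ MeV.

\begin{table}[ht]
\begin{tabular}{|l|cccc|}
\hline\hline
$m_\pi$ (MeV) & \quad138\quad & \quad345\quad & \quad500\quad & \quad1000\quad\\ \hline
Upper bound on $F_\pi$ (MeV), any $\mathcal V$ & 33 & 27 & 24 & 21\\
Upper bound on $e$, $\mathcal V=0$ & 2.2 & 2.6 & 2.8 & 3.3\\ \hline
\end{tabular}
\caption{Necessary conditions for fitting both masses when $c_6=0$, from Eqs.~(\ref{eq:Fbound}) and (\ref{eq:ebound}), rounded upwards.}
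\label{tab:bounds}
\end{table}

The size of the nucleon constrains the remaining parameter values, including $c_6>0$ and any $m_\pi\geq0$. The idea is that of Ref.~\cite{ASW16}, which we extend from the hedgehog to arbitrary fields. For a unit vector $\mathbf u$, evaluate $\mathcal E$ in an orthonormal frame containing $\mathbf u$. The terms involving $\partial_{\mathbf u}\phi$ add up to $Q(\partial_{\mathbf u}\phi)$, so $Q(\partial_{\mathbf u}\phi)\leq\mathcal E$. It follows that
\begin{equation}
V_{ii}\leq2\int|\mathbf e_i\times\mathbf x|^2\mathcal E\,d^3x\quad(\text{no sum}),\qquad\mathrm{Tr}\,V\leq4ER^2,\label{eq:Vbound}
\end{equation}
where $R^2=E^{-1}\int|\mathbf x|^2\mathcal E\,d^3x$ defines the mass radius.

Suppose the nucleon is represented by a $B=1$ field with level $M=M_{\frac12\frac12}[\phi]$. The second bound in (\ref{eq:lower}) gives $M-E\geq9/(8\,\mathrm{Tr}\,V)$. Using $M_D\leq2E\leq2M$, we obtain
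\begin{equation}
2M-M_D\geq\frac9{16MR^2}.\label{eq:radius}
\end{equation}
With $M=938.92$ MeV and $R\leq1$ fm, the deuteron is bound by at least 23 MeV, ten times the measured value. A fit requires $R>3.2$ fm.

Distant packets increase $R$ without changing the core, so it is useful to have a version which applies directly to the reduced functional $\mu$. An axial field with $n=1$ has $U_{33}=V_{33}$, and $\mathrm{Tr}\,U^{-1}\geq1/U_{33}$. Equations (\ref{eq:bind}) and (\ref{eq:Vbound}) then give
\begin{equation}
2\mu-M_D\geq\frac1{8\mu R_\perp^2},\qquad R_\perp^2=\frac1E\int\rho^2\mathcal E\,d^3x.\label{eq:Rperp}
\end{equation}
Packets of vanishing amplitude on the axis do not affect $R_\perp$. A fit requires $R_\perp>1.5$ fm, still far above the size of a nucleon.

If the delta is included, no condition on size or parameters is needed. The lowest eigenvalue of a matrix is at most the mean of its eigenvalues, so $\epsilon_{3/2}\leq\frac58\mathrm{Tr}\,U^{-1}=5(\mu-E)$. Equation (\ref{eq:relax}) then gives $M_\Delta\leq5\mu-4E\leq5\mu-2M_D$ for every $B=1$ field. Hence
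\begin{equation}
M_\Delta+2M_D\leq5M_N.\label{eq:delta}
\end{equation}
Experimentally the left side is 4983 MeV and the right side is 4695 MeV. This is the counterpart, for deformable Skyrmions and the deuteron, of the rigid-body observation on $^4$He in Ref.~\cite{GH}.

One may ask whether the restrictions on $F_\pi$ and on the radius could be dropped from the two-mass problem. Within our class of models they cannot. Fix $m_\pi\geq138$ MeV, set $c_6=0$, and take the potential $\mathcal V=\lambda(1-\sigma)^4$ of Refs.~\cite{Harland,GHS}. We show that some positive $(c_2,c_4,\lambda)$ fits both masses exactly.

If each coefficient changes by a factor between $1/k$ and $k$, so do $E$, $U$ and, by (\ref{eq:masses}), both masses. The masses are thus continuous. Moreover $M_D=E_2$ is positive and homogeneous of degree one in $(c_2,c_4,\lambda)$. The set $\Sigma$ on which $M_D$ takes its measured value meets each ray once, and is therefore connected. At a point of $\Sigma$ with $eF_\pi/2=(c_2/c_4)^{1/2}\geq138$ MeV, Eq.~(\ref{eq:main}) with $\omega=138$ MeV forces $M_N$ above its measured value. It remains to find a point of $\Sigma$ where $M_N$ is below that value.

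By (\ref{eq:Harland}), $\int[D_2+(1-\sigma)^4]\,d^3x\geq8\pi^2|B|$. Equality holds for the hedgehog $f=2\arctan(1/r)$ \cite{Harland}. Replacing $f$ by $\chi_Lf$ changes this integral by $O(L^{-5})$. For any $\delta>0$ we thus have a hedgehog $\phi_\delta$, equal to the vacuum outside a ball, for which the integral is at most $8\pi^2(1+\delta)$.

Take $c_4=t\ell$, $\lambda=t/\ell^3$ and $c_2=t\tau$, and use the trial field $\phi_\delta(\mathbf x/\ell)$. Given $\delta$ and $\ell$, choose $\tau$ so small that its energy is at most $8\pi^2t(1+2\delta)$. Then choose $t$ so that the point lies on $\Sigma$. Equations (\ref{eq:Harland}) and (\ref{eq:masses}) give
\begin{equation*}
16\pi^2t\leq M_D\leq16\pi^2t(1+2\delta).
\end{equation*}
The quartic term alone gives $U\geq t\ell^2u_\delta\mathbf 1$, with $u_\delta>0$ depending only on $\phi_\delta$. Consequently
\begin{equation}
M_N\leq(1+2\delta)\left(\frac{M_D}2+\frac{6\pi^2}{M_D\,\ell^2u_\delta}\right).
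\end{equation}
For $\delta$ small and then $\ell$ large, this is less than $M_D/2+1\text{ MeV}<938.92$ MeV. By the intermediate value theorem, $\Sigma$ contains an exact fit. That fit necessarily obeys (\ref{eq:Fbound}), (\ref{eq:radius}) and (\ref{eq:delta}).

Three limits of these results should be stated. First, we have not excluded a fit in the standard model inside the region (\ref{eq:Fbound}), (\ref{eq:ebound}). It would need a classical binding fraction $1-E_2/2E_1$ below $0.12\%$ at some rescaled pion mass $2m_\pi/eF_\pi>4$. The numerical value at $2m_\pi/eF_\pi=1$ is $3.9\%$ \cite{BHK}.

Second, the only property of the deuteron used in Eqs.~(\ref{eq:bind})--(\ref{eq:delta}) is $M_D\leq2E_1$. We proved this for the unrestricted minimization. If the deuteron is confined to the $n=2$ ansatz, Eq.~(\ref{eq:axialrelax}) shows that the same conclusions hold whenever the static axial energy is at most $2E_1$. This is found numerically at the usual parameters \cite{BC,BHK}, but we have not proved it for all pion masses.

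Third, the results concern the quantization of rotations and isorotations. They do not apply once relative motion \cite{LMS} or vibrational zero-point energy \cite{GH} is included.

In summary, minimizing the total energy over shapes removes the whole rotational energy of the deuteron, while for massive pions the nucleon keeps an isorotational energy with an explicit lower bound. This extends the negative result of Ref.~\cite{FM} from three pion masses to all $m_\pi\geq138$ MeV, and from axial to arbitrary fields, for every $e$ and every $F_\pi\geq33$ MeV. An additional potential can produce an exact fit. However, neither a heavier pion, nor a potential, nor a sextic term can do so with a nucleon field of realistic size.

\end{document}
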